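# The exact order of convergence to stationarity of fractional Brownian storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(t)$ be the maximum on $[0,t]$ of a fractional Brownian motion with drift $-1$, and let $M$ be its all-time maximum. Mandjes, Norros and Glynn found the logarithmic asymptotics of the Kolmogorov–Smirnov and integral distances between $M(t)$ and $M$. We determine both distances up to constant factors. For every Hurst parameter $H\ne\frac12$ they are of order $t^{\beta}\exp(-\vartheta t^{2-2H}-\eta t^{(1-H)/(1+H)})$, with an explicit power $\beta$ for each distance. We express $\vartheta$ through the root of one scalar equation. The coefficient $\eta>0$ is an explicit integral times the free energy of fractional Brownian motion above a wall.

## 1. Introduction

Let $A$ be a fractional Brownian motion (fBm) with $\operatorname{Var}A(s)=|s|^{2H}$, $0<H<1$. Fractional Brownian storage is the queue with input $A$ and unit service rate. If it starts empty, its content at time $t$ has the law of
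$$M(t):=\sup_{0\le s\le t}(A(s)-s).$$
Its stationary content has the law of $M:=M(\infty)$. The error made in replacing one by the other, for instance when a simulation is stopped at time $t$, is
$$\gamma(x,t):=\mathbb P(M(t)\le x<M).$$
Following Mandjes, Norros and Glynn [10], we measure it in two ways:

- *Kolmogorov–Smirnov distance:* $\mathbb D_1(t):=\sup_{x>0}\gamma(x,t)$.
- *Integral distance:* $\mathbb D_2(t):=\int_0^\infty\gamma(x,t)\,dx=\mathbb EM-\mathbb EM(t)$.

The main theorem of [10] is that
$$\log\mathbb D_i(t)=-\vartheta t^{2-2H}+o(t^{2-2H}),\qquad i=1,2. \tag{1}$$
Here $\vartheta$ is the decay rate of the busy period, studied in [11, 9]. Lukashenko and Morozov [8] extended this rate to Gaussian inputs with regularly varying variance. For $H=\frac12$ the first-passage density gives $\mathbb D_i(t)\asymp t^{-3/2}e^{-t/2}$. We know of no refinement of (1) for any other $H$.

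More is known about the related probability that fBm exceeds a high level $u$ throughout a fixed interval away from the origin. Wu, Chakrabarty and Samorodnitsky [13] linked its second-order term to small-ball problems, and Hashorva and Novikov [5] computed the optimal measure. Dębicki, Hashorva and Novikov [3] proved that for $H<\frac12$ this term lies between two negative multiples of $u^{1/(1+H)}$. The same exponent appears below, with $u=t^{1-H}$. Their result does not determine a coefficient or a polynomial factor.

Our goal is to determine $\mathbb D_1$ and $\mathbb D_2$ up to constant factors. A change of measure leads to fBm above a wall, penalized by its area, as in the Brownian model of Ferrari and Spohn [4]. A Lamperti-type change of variables makes the penalty homogeneous, and its cost is a determinant that we compute. The homogeneous problem is solved by approximate additivity, an idea used for small-ball constants by Li and Linde [7].

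Section 2 states the results. Section 3 contains the tools, and Section 4 estimates the probability of first passage in a short window. Sections 5 and 6 treat the two distances, and Section 7 concludes. The Appendix proves the comparison result on which Section 3 rests.

## 2. Preliminaries and main results

From now on $H\neq\frac12$, $\sigma:=H+\frac12$, and $B$ is a two-sided fBm. The letters $c,C$ denote positive constants. The notation $f\asymp g$ means $cg\le f\le Cg$ for large arguments. We write $\|\cdot\|_s$ for the $L^2$-Sobolev norm of order $s$, and fix a smooth $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$.

### 2.1. Cameron–Martin shifts

Let $X$ be a centered continuous Gaussian process with reproducing kernel Hilbert space $(\mathscr R_X,\|\cdot\|)$. Each $\xi$ in the closed linear span of $X$ corresponds to $k=\mathbb E\,\xi X(\cdot)\in\mathscr R_X$, with $\|k\|^2=\mathbb E\xi^2$ and
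$$\mathbb EF(X+k)=\mathbb E\big[F(X)e^{\xi-\|k\|^2/2}\big]. \tag{2}$$
Conditioning $X$ to vanish on a finite set replaces $\mathscr R_X$ by the subspace of functions that vanish there; see [1].

For $B$, the squared norm is a multiple of $\int|\omega|^{2\sigma}|\hat k(\omega)|^2d\omega$, and we disregard additive constants when taking it. In particular, the norm of $\ell^H\chi((\cdot-p)/\ell)$ does not depend on $\ell$ or $p$.

### 2.2. The busy-period rate

By definition, $\vartheta$ is the infimum of $\frac12\|g\|^2$ over $g\in\mathscr R_B$ with $g(0)=0$ and $g(r)\ge r$ on $[0,1]$. The minimizer was described in [9]. We need it in explicit form.

For $a\in(0,1)$, define $b=b(a)\in(a,1)$ by
$$\int_a^1(1-s)^{2H-1}s^{-\sigma}(s-a)^{1-\sigma}(b-s)\,ds=0. \tag{3}$$
With $\Lambda:=\Gamma(2-\sigma)/(\Gamma(\sigma)\Gamma(2-2H))$, consider the equation
$$\Lambda a^{1-2H}b=(1-b)\Big\{(1-a)^{1-\sigma}+\frac{\cos\pi H}{\pi}\int_0^a\frac{(s(a-s))^{1-\sigma}}{1-s}\,ds\Big\}. \tag{4}$$

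**Proposition 2.1.** *Equation (4) has a unique solution $a\in(0,1)$, and*
$$\vartheta=\frac{\Lambda a^{1-2H}}{2H}\Big(b+\frac{(2H-1)a}{4-4H}\Big).$$

For this $a$, put
$$m(s):=\frac{|\cos\pi H|}{\pi H}\,s^{-\sigma}(a-s)^{1-\sigma}\,\frac{b-s}{1-s},\qquad 0<s<a.$$

### 2.3. Main results

**Theorem 2.2.** *Let $H\in(0,1)\setminus\{\frac12\}$. The limit*
$$\kappa:=-\lim_{T\to\infty}\frac1T\log\mathbb E\exp\Big(-\int_0^T\big(B(s)-\min_{[0,T]}B\big)\,ds\Big) \tag{5}$$
*exists in $(0,\infty)$. Put*
$$\eta:=\kappa\int_0^am(s)^{1/(1+H)}ds,\qquad \beta:=\frac{(1-H)^2(1-2H)_+}{H}-\frac{(1-H)(2H+1)^2}{6}.$$

(i) *The Kolmogorov–Smirnov distance satisfies*
$$\mathbb D_1(t)\asymp t^{\beta}\exp\big(-\vartheta t^{2-2H}-\eta\,t^{(1-H)/(1+H)}\big).$$

(ii) *The integral distance satisfies*
$$\mathbb D_2(t)\asymp t^{\beta'}\exp\big(-\vartheta t^{2-2H}-\eta\,t^{(1-H)/(1+H)}\big),$$
*where $\beta'=\beta+2H-1$ if $H>\frac12$, and $\beta'=\beta+H(2H-1)$ if $H<\frac12$.*

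## 3. Auxiliary results

### 3.1. The optimal tilt

Put $q:=(1-b)(1-a)^{1-\sigma}/H$, and define
$$(p_{\rm in},\,p_{\rm out},\,\mu):=\begin{cases}(0,\ 1,\ m\,ds),&H<\frac12,\\ (1,\ 0,\ m\,ds+q\delta_1),&H>\frac12.\end{cases}$$
Time will run from $p_{\rm in}$ towards $p_{\rm out}$ and beyond. Let
$$\mathcal Lx:=\int(x(s)-x(p_{\rm out}))\,\mu(ds),\qquad f(r):=\operatorname{Cov}(B(r)-B(p_{\rm out}),\mathcal LB),$$
and let $w(r):=f(r)-1+|r-p_{\rm in}|$.

**Lemma 3.1.** *We have $\operatorname{Var}\mathcal LB=2\vartheta$, and $w=0$ on $[0,a]\cup\{1\}$. Moreover,*
$$w(r)\ge c(r-a)^{H+3/2}(1-r)^{2H}\ \text{ on }[a,1],\qquad |w(r)|\le C|r-p_{\rm out}|^{\min(2H,\sigma)}\ \text{ near }p_{\rm out}.$$
*If $H<\frac12$, then $\mu$ has total mass $q$.*

*Proof of Proposition 2.1 and Lemma 3.1.* (i) *Existence.* As $a\uparrow1$, the left side of (4) tends to $\Lambda$, and the right side is $O((1-a)^{1/2})$. As $a\downarrow0$, the expression in braces tends to 1.

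If $H<\frac12$, then $b\to1-2H$ as $a\downarrow 0$, so the two sides tend to $0$ and $2H$. If $H>\frac12$, then (3) gives
$$b\sim a^{2H-1}\frac{\Gamma(2-2H)\Gamma(2H)\Gamma(\sigma)}{\Gamma(2-\sigma)\Gamma(2H-1)},$$
so the two sides tend to $2H-1$ and $1$. In both cases a root exists by continuity. Fix one.

(ii) *The function $w$.* Write
$$\langle\phi\rangle:=\frac{\cos\pi H}\pi\int_0^a\phi(s)s^{-\sigma}(a-s)^{1-\sigma}ds.$$
For $H>\frac12$ this is a finite part at 0, that is, the analytic continuation in $H$. The beta integral gives $\langle1\rangle=\Lambda a^{1-2H}$ and $\langle s\rangle=\frac{1-2H}{4-4H}a\langle1\rangle$. Hence (4) says that $\langle\frac{b-s}{1-s}\rangle=Hq$. This proves the claim about the mass, and it shows that
$$H\mathcal L\phi=\varsigma\Big(\Big\langle\frac{b-s}{1-s}\phi\Big\rangle-Hq\,\phi(1)\Big),\qquad\varsigma:=\operatorname{sgn}(\tfrac12-H).$$

For $0<r<1$, the function $\Phi(z):=(z-r)^{2H}z^{-\sigma}(z-a)^{1-\sigma}$ is analytic off $[0,a\vee r]$. At infinity it equals $1+((\sigma-1)a-2Hr)/z+O(z^{-2})$. On the upper side of the cut, $\operatorname{Im}\Phi$ equals $|\Phi|\cos\pi H$ on $(0,a)$, and $|\Phi|\sin2\pi H$ on $(a,r)$ if $r>a$.

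Evaluate Cauchy's formula $\Phi(z)-1=\pi^{-1}\int\operatorname{Im}\Phi(s+i0)(s-z)^{-1}ds$ at $z=1$ and at infinity. This gives
$$\frac1\pi\int\operatorname{Im}\Phi(s+i0)\frac{b-s}{1-s}\,ds=2Hr+Hq(1-r)^{2H}+\text{const}.$$
Since $f(r)=\text{const}-\frac12\mathcal L(|r-\cdot|^{2H})$, we obtain, for $r\in[0,1]$,
$$w(r)=\frac{|\sin2\pi H|}{2\pi H}\int_a^1k_r(s)\rho(s)\,ds,\qquad k_r(s):=\Big(\frac{(r-s)_+}{1-s}\Big)^{2H},$$
where $\rho$ is the integrand in (3). There is no additive constant, because both sides vanish at $p_{\rm out}$. Thus $w=0$ on $[0,a]\cup\{1\}$.

(iii) *Bounds.* By (3), we may replace $k_r(s)$ by $k_r(s)-k_r(b)$. The integrand is then nonnegative, so $w>0$ on $(a,1)$. As $r\downarrow a$, the integral is of order $(r-a)^{H+3/2}$. As $r\uparrow1$, the range $s>r$ alone contributes at least $c(1-r)^{2H}$.

For $H<\frac12$, the bound near $p_{\rm out}$ holds because $\mu$ is finite and the covariance of $B(r)-B(1)$ with $B(s)-B(1)$ is at most $|r-1|^{2H}$ in absolute value. For $H>\frac12$ and small $d>0$, we have $f(d)=d$, so
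$$|w(-d)|=|f(d)+f(-d)|\le C\int\min(d,s)^{2H}\mu(ds)\le Cd^{\sigma}.$$

(iv) *Optimality.* Suppose $g(p_{\rm out})=0$ and $g(s)\ge|s-p_{\rm out}|$ on $[0,1]$. The inner product of $g$ with $f$ is
$$\mathcal Lg\ge\mathcal L|\cdot-p_{\rm out}|=\mathcal Lf=\|f\|^2.$$
So $f$ is the unique minimizer defining $\vartheta$, after a reflection if $H<\frac12$. Its contact set determines $a$. Finally, $2\vartheta=\varsigma\mathcal L(1-s)=\langle b-s\rangle/H$. ∎

### 3.2. Optimizing over shifts

For a centered continuous Gaussian process $X$ and a bounded functional $F\ge0$, define
$$\psi(h):=\log\mathbb EF(X+h),\qquad\Psi:=\sup_h\psi(h),\qquad\Delta(h):=\Psi-\psi(h).$$
The supremum is over all continuous $h$, whether or not they belong to $\mathscr R_X$. Let $\mathbb P_h$ have density proportional to $F(X+h)$.

**Lemma 3.2.** (i) *For $\xi$ in the span of $X$, $\ \mathbb E_he^{\xi}\le e^{\Delta(h)+\mathbb E\xi^2/2}$.*

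(ii) *For $k\in\mathscr R_X$, $\ \Delta(h+k)\le2\Delta(h)+\|k\|^2$.*

(iii) *Suppose $\operatorname{Var}(X(r)-X(s))\le C|r-s|^{2H}$ on an interval $I$ of length $\rho$. Then*
$$\mathbb P_h(\operatorname{osc}_IX>y\rho^H)\le Ce^{\Delta(h)-cy^2}.$$

(iv) *Suppose in addition that $F(x)=e^{-\int_E\lambda x}1\{x\ge0\text{ on }E\}$, where $I\subset E$, $\lambda\ge0$, and $\lambda\ge c\rho^{-1-H}$ on $I$. Then, for $r\in I$,*
$$\mathbb E_h\big(X(r)+\min_Ih\big)^2\le C(1+\Delta(h))^2\rho^{2H}.$$
*If also $\mathbb EX(r)^2\le C\rho^{2H}$, then $|\min_Ih|\le C(1+\Delta(h))\rho^H$.*

*Proof.* By (2), $\mathbb E_he^\xi=\exp(\psi(h+k)-\psi(h)+\frac12\mathbb E\xi^2)$, which gives (i). By (2) and Cauchy–Schwarz, $\psi(h+k)+\psi(h-k)\ge2\psi(h)-\|k\|^2$, which gives (ii).

By (i), the increments of $X$ obey Gaussian tail bounds under the subprobability measure $e^{-\Delta(h)}\mathbb P_h$. Dyadic chaining uses only these bounds, and it gives (iii).

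For (iv), let $k$ be the tent function of height $y\rho^H$ on $I$. If $\min_I(X+h)\ge y\rho^H$, then $F(X+h-k)\ge e^{cy}F(X+h)$. Therefore
$$\mathbb P_h\big(\min_I(X+h)\ge y\rho^H\big)\le e^{\Delta(h)-cy}.$$
Under $\mathbb P_h$ this minimum is nonnegative, and it differs from $X(r)+\min_Ih$ by at most $\operatorname{osc}_IX$. So (iii) gives the first claim. The second follows from the first and (i). ∎

### 3.3. Processes above a wall

Let $U$ be the stationary Gaussian process whose covariance $\mathcal K_U$ has Fourier transform
$$c_H(1+\omega^2)^{-\sigma},\qquad c_H:=\Gamma(2H+1)\sin\pi H.$$
This Matérn covariance has the form $g_0(v^2)-\frac12|v|^{2H}g_1(v^2)$, with $g_0,g_1$ smooth and $g_1(0)=1$. It decays exponentially, as do its derivatives.

Let $Y$ be the process on $\mathbb T=\mathbb R/\mathbb Z$ with covariance $\sum_{j\in\mathbb Z}\mathcal K_U(\cdot+j)$. Its reproducing kernel space is the Sobolev space of order $\sigma$.

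We consider three settings. Each consists of a process $X$, a finite set $P$ of marks, $n$ arcs, and a weight.

- **(A)** $X=B$, $P=\{0,a,1\}$, the single arc $(0,a)$, and weight $m$.
- **(B)** $X=B$, $P=\{0,1\}$, the single arc $(0,1)$, and weight $m\equiv1$.
- **(C)** $X=Y$, $n\le3$ equally spaced marks, the $n$ arcs between them, and weight $m\equiv1$.

For large $u$, let $N$ be the integral of $(um)^{1/(1+H)}$ over an arc, and let $L:=\log N$. Parametrize each arc by $r(v)$, $v\in\mathbb R$, so that the integral up to $r(v)$ equals $N\theta(v)$, where $\theta(v):=1/(1+e^{-v})$. The map $r$ does not depend on $u$, and
$$u\,m(r(v))\,r'(v)^{1+H}=\lambda_N(v):=(N\theta'(v))^{1+H}. \tag{6}$$

Let $E$ be the union over the arcs of $r([-L,L])$. We call the remaining parts of the arcs *gaps*. If $p$ is an end of an arc, let $\ell_p$ be its distance to $E$. By (6), $um\asymp\ell_p^{-1-H}$ at distances of order $\ell_p$ from $p$. In setting (A) this gives
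$$\ell_0\asymp u^{-2},\qquad\ell_a\asymp u^{-2/3},$$
and we also set $\ell_1:=u^{-1/H}$. In all settings put $z_p:=\ell_p^H$.

Let $X^\circ$ be $X$ conditioned to vanish on $P$. From now on, $\psi,\Psi,\Delta$ refer to $X^\circ$ and the functional
$$F_u(x):=\exp\Big(-u\int_Emx\Big)1\{x\ge0\text{ on }E\}.$$
Let $G(N)$ and $\delta(N)$ be the values of $\Psi$ and $\Delta(0)$ for the process $U$ and the functional $\exp(-\int_{-L}^L\lambda_Nx)1\{x\ge0\text{ on }[-L,L]\}$. The next result is proved in the Appendix.

**Proposition 3.3.** *In settings (A) and (B), summing over the two ends of the arc,*
$$\Psi=G(N)-\sigma L+\Big(\frac{\sigma^2}4-H\Big)\sum_p\log\ell_p+O(1).$$
*In setting (C),*
$$\Psi=n(G(N)-\sigma L)-H\sum_{p\in P}\log\ell_p+O(1).$$
*In each setting, $\Delta(0)$ stays bounded as $N\to\infty$ if and only if $\delta(N)$ does.*

We next restore the values at the marks. For $\mathbf x\in\mathbb R^P$, let $h_{\mathbf x}$ be the function of least norm with values $\mathbf x$ on $P$. Given these values, $Y$, or $B$ plus a constant, has the law of $X^\circ+h_{\mathbf x}$. We have $\|h_{\mathbf x}\|\le C|\mathbf x|$, and hence
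$$|h_{\mathbf x}(s)-x_p|\le C|\mathbf x|\,|s-p|^H.$$
Define
$$g_{\mathbf x,K}(s):=\sum_px_p\,\chi\Big(\frac{s-p}{K\ell_p}\Big),\qquad \Omega(x):=\max_{p}\sup_{s\neq p}\frac{|x(s)-x(p)|}{z_p\max(y^{H/2},y^{3H/2})},\quad y=\frac{|s-p|}{\ell_p}.$$
The supremum is over $[-1,2]$ or $\mathbb T$. Then $\Omega(h_{\mathbf x})\le C|\mathbf x|$ and $\|g_{\mathbf x,K}-h_{\mathbf x}\|\le C_K\sum_p|x_p|/z_p$. For each end $p$ of an arc, fix an interval $I_p\subset E$ of length $\ell_p$ at distance $\ell_p$ from $p$.

**Lemma 3.4.** (i) *Summing over the ends of arcs,*
$$\Delta(h+h_{\mathbf x})\ge c\sum_p\frac{|x_p+\min_{I_p}h|}{z_p}-C|\mathbf x|-C.$$

(ii) *For each $K$, $\ \mathbb E[F_u(X^\circ+h)e^{K\Omega(X^\circ)}]\le C_Ke^{\Psi-\Delta(h)/2}$.*

(iii) *For each $K$ there is $K_0$ with the following property. Suppose that $\Delta(h)\le K$, $g|_P=\mathbf x$ and $\|g-h_{\mathbf x}\|\le K_1$. Write $X^\circ+h_{\mathbf x}=\zeta+g$. Then*
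$$\mathbb E[F_u(\zeta+h);\ \Omega(\zeta)\le K_0]\ge c(K,K_1)\,e^{\Psi}.$$

*Proof.* Part (i) is the last claim of Lemma 3.2(iv), applied on each $I_p$.

Apply Lemma 3.2(iii) to the intervals $|s-p|\le2^j\ell_p$, $j\in\mathbb Z$, and sum over $j$. This gives
$$\mathbb P_h(\Omega(X^\circ)>y)\le Ce^{\Delta(h)-cy^2}.$$
Thus $\mathbb E[F_u(X^\circ+h)e^{2K\Omega(X^\circ)}]\le C_Ke^\Psi$, and (ii) follows by Cauchy–Schwarz.

For (iii), choose $K_0$ with $\mathbb P_h(\Omega(X^\circ)\le K_0)\ge\frac12$. Consider the functional $F_u(\cdot+h)1\{\Omega\le K_0\}$. Its value $\psi(0)$ is at least $\Psi-K-1$, and its supremum over shifts is at most $\Psi$. Apply Lemma 3.2(ii) to it with the shift $h_{\mathbf x}-g\in\mathscr R_{X^\circ}$. ∎

**Proposition 3.5.** *The limit (5) exists in $(0,\infty)$. In settings (A) and (B) we have $\Delta(0)=O(1)$ and, with products over the two ends of the arc,*
$$e^\Psi\prod_pz_p\asymp e^{-\kappa N}\prod_p\ell_p^{\sigma^2/4}.$$

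*Proof.* Let $\psi^{\mathbb T}$ and $\Psi^{\mathbb T}(N)$ refer to the unconditioned process $Y$ and the functional
$$F^{\mathbb T}(x):=\exp\Big(-N^{1+H}\int_{\mathbb T}x\Big)1\{x\ge0\text{ on }\mathbb T\}.$$

(i) *Cutting the circle.* In setting (C) we have $u=(nN)^{1+H}$, and all the $z_p$ equal some $z$. We claim that
$$\exp\Psi^{\mathbb T}(nN)\asymp z^ne^\Psi. \tag{7}$$
For the upper bound, use $F^{\mathbb T}\le F_u$, condition on $\mathbf x=Y|_P$, and integrate the bound of Lemma 3.4(i) against the Gaussian density of $\mathbf x$.

For the lower bound, take $h$ with $\Delta(h)\le1$. Only its values on $E$ matter. By Lemma 3.2(iv), applied on both sides of each mark, $h\ge-Cz$ at the boundary of $E$. So we may choose $h$ on the gaps such that $h\ge-Cz$ there and its integral over the gaps is nonpositive.

Condition on $\mathbf x$ with all $|x_p|\le z$, an event of probability at least $cz^n$. Apply Lemma 3.4(iii) with $g=g_{\mathbf x,1/2}$, which vanishes on $E$. When $\Omega(\zeta)\le K_0$, we have $|Y|\le Cz$ on the gaps. Put $h':=h+C'z\sum_p\chi((\cdot-p)/\ell_p)$, with $C'$ large. Since $uz\ell_p\asymp1$, on this event $F^{\mathbb T}(Y+h')\ge cF_u(\zeta+h)$. This proves (7).

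(ii) *Additivity.* By (7) and Proposition 3.3,
$$\Psi^{\mathbb T}(nN)=n(G(N)-\sigma L)+O(1),\qquad n=1,2,3.$$
Hence $\Psi^{\mathbb T}(nN)=n\Psi^{\mathbb T}(N)+O(1)$. It follows that
$$\kappa(N):=-\lim_{j\to\infty}\frac{\Psi^{\mathbb T}(2^jN)}{2^jN}$$
exists and is finite, that $\Psi^{\mathbb T}(N)=-\kappa(N)N+O(1)$, and that $\kappa(2N)=\kappa(3N)=\kappa(N)$. Also, $N\kappa(N)$ is nondecreasing. The numbers $2^i3^j$, $i,j\in\mathbb Z$, are dense in $(0,\infty)$, so $\kappa(N)$ is a constant $\kappa$. Thus
$$G(N)-\sigma L=-\kappa N+O(1).$$

(iii) *Positivity.* Split $\mathbb T$ into $J$ equal cells, and let $Y_i$ be the integral of $N^{1+H}Y$ over cell $i$. A sum of copies of one bump, rescaled to the cells and with heights $a_i$, has squared norm at most $CJ^{2H}\sum a_i^2$. Testing $\sum a_iY_i$ against this function shows that the covariance matrix of $(Y_i)$ is at least $c(N/J)^{2+2H}$ times the identity.

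The density of $(Y_i)$ is therefore at most $(C(J/N)^{1+H})^J$. The same bound holds for $\exp\Psi^{\mathbb T}(N)$, because $\int_0^\infty e^{-y}dy=1$. Taking $J=\lfloor\varepsilon N\rfloor$ with $\varepsilon$ small gives $\kappa>0$.

(iv) *Removing the shift.* With $\mathbf e$ an independent standard exponential variable,
$$e^{\psi^{\mathbb T}(h)}=\mathbb P\Big(Y+h\ge0,\ N^{1+H}\int(Y+h)\le\mathbf e\Big).$$
The law of $(Y,\mathbf e)$ is log-concave [2], so $\psi^{\mathbb T}$ is concave. It is also rotation invariant and upper semicontinuous in the uniform norm. Averaging rotations of $h$ shows that constant shifts suffice in the supremum.

The Gaussian variable $\int Y$ is independent of $Y_0:=Y-\int Y$. The function $\phi(y):=\mathbb EF^{\mathbb T}(y+Y_0)$ vanishes for $y<0$ and is at most $\exp(-N^{1+H}y)$ for $y\ge0$. Hence
$$\exp\Psi^{\mathbb T}(N)\le C\int_0^\infty\phi\le Ce^{\psi^{\mathbb T}(0)}+C\exp(-N^{1+H}).$$
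The last term is negligible by (ii), so $\psi^{\mathbb T}(0)=\Psi^{\mathbb T}(N)-O(1)$.

Now take $n=1$ and $x=Y(0)$. By (7) and $F^{\mathbb T}\le F_u$, we get $\mathbb Ee^{-\Delta(h_x)}\ge cz$. By Lemma 3.4(i), the range $|x|>Kz$ contributes at most $Ce^{-cK}z$. So $\Delta(h_x)\le C$ for some $|x|\le Cz$. On $E$, the function $h_x$ coincides with $h_x-g_{x,1/2}\in\mathscr R_{Y^\circ}$, whose norm is bounded. Lemma 3.2(ii) gives $\Delta(0)=O(1)$.

Thus $\delta(N)=O(1)$. Proposition 3.3 now yields the assertions about settings (A) and (B), with the constant $\kappa$ from (ii).

(v) *Identification of $\kappa$.* In setting (B), let $F(x):=e^{-u\int_0^1x}1\{x\ge0\text{ on }[0,1]\}$ and $N=T$. By self-similarity, the expectation in (5) equals $u\int\mathbb EF(y+B)\,dy$.

This integral is of order $z_0z_1e^\Psi$. The upper bound follows from Lemma 3.4(i). The lower bound follows from Lemma 3.4(iii), with $h=0$, $g=g_{\mathbf x,1}$ and $x_p\in[K_0z_p,2K_0z_p]$. This proves (5). ∎

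## 4. First passage in a short window

Put $\ell(u):=u^{-\max(2,1/H)}$ and $z(u):=u^{-\min(1,2H)}$. Let $\Pi(y,u)$ be the probability that $y+ur+B(r)$ is nonnegative on $[0,1]$ and negative somewhere in $(1,1+\ell(u)]$. Define
$$\Xi(u):=u^{-1-2\sigma^2/3}\exp\big(-\vartheta u^2-\eta u^{1/(1+H)}\big).$$

**Proposition 4.1.** *There is $K$ such that, for large $u$ and with $z=z(u)$,*
$$\Pi(y,u)\le Cz^{-1}\Xi(u)e^{-cy/z}\quad(y\ge0),\qquad\Pi(y,u)\ge cz^{-1}\Xi(u)\quad(Kz\le y\le4Kz).$$

*Proof.* We work in setting (A), and let time run from $p_{\rm in}$ to $p_{\rm out}$. Let $W$ be the window of length $\ell(u)$ just beyond $p_{\rm out}$. Note that $\ell(u)\asymp\ell_{\rm out}$ and $z\asymp z_{\rm in}$. Lemma 3.1 gives $u|w|\le Cz_{\rm out}$ on $W$, and Proposition 3.5 gives
$$e^{-\vartheta u^2+\Psi}z_0z_az_1\asymp\Xi(u). \tag{8}$$

Put $Z(s):=y+B(s)-B(p_{\rm in})$. Shifting $B$ by $uf$ yields
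$$\Pi(y,u)=e^{-\vartheta u^2}\,\mathbb E\big[e^{-u\mathcal LZ};\ Z+uw\ge0\text{ on }[0,1],\ \min_W(Z+uw)<0\big]. \tag{9}$$
Condition on $\mathbf x=Z|_P$, so that $Z=B^\circ+h_{\mathbf x}$. Here $x_{\rm in}=y$. After subtracting $y$, the other two coordinates have a fixed nondegenerate Gaussian density.

(i) *Upper bound.* On the event in (9), we have $Z\ge0$ on $[0,a]\cup\{1\}$ and
$$0\le x_{\rm out}\le C(1+\Omega(Z))z_{\rm out}.$$
We claim that on this event
$$-u\mathcal LZ\le-u\int_EmZ-q\,\frac{x_1}{z_1}+C(1+\Omega(Z)). \tag{10}$$
For $H<\frac12$, this follows from $\mathcal LZ=\int mZ-qx_1$, $z_1=1/u$ and $x_1=x_{\rm out}$. For $H>\frac12$, write
$$-u\mathcal LZ=-u\int_0^{\ell_0}m\,(Z-x_0)-u\int_{\ell_0}^amZ-uqx_1+ux_0\,\mu([\ell_0,1]).$$
The first term is at most $C\Omega(Z)$, and $u\mu([\ell_0,1])\asymp1/z_0$. Since $x_0=x_{\rm out}$, (10) follows.

Now $\Omega(Z)\le\Omega(B^\circ)+C|\mathbf x|$. By Lemma 3.4(i) and (ii), the conditional expectation in (9) is at most
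$$Ce^\Psi\exp\Big(C|\mathbf x|-c\sum_{p\in P}|x_p|/z_p\Big).$$
For large $u$, the sum absorbs $C|\mathbf x|$. Integrate over the two free coordinates and use (8).

(ii) *Lower bound.* We apply Lemma 3.4(iii) with $h=0$, which fixes $K_0$. Let $s\in(a,1)$ be at distance $d\ge\ell_p$ from the nearer endpoint $p\in\{a,1\}$. Lemma 3.1 gives
$$uw(s)\ge cz_p(d/\ell_p)^{2H}.$$
Choose $K'\ge1$ so that this exceeds $K_0z_p(d/\ell_p)^{3H/2}$ whenever $d\ge K'\ell_p$.

Put $K'':=K_0(K')^{3H/2}$, and choose $K$ with $Kz\ge K''z_{\rm in}$. Let $y\in[Kz,4Kz]$, and restrict the two free coordinates to $x_p\in[K''z_p,2K''z_p]$. Let $g$ be $g_{\mathbf x,K'}$ minus a bump of height $K_2z_{\rm out}$ rescaled to the interior of $W$. For fixed $K_2$, the norm $\|g-h_{\mathbf x}\|$ is bounded.

Write $Z=\zeta+g$, and suppose that $\zeta\ge0$ on $E$ and $\Omega(\zeta)\le K_0$. Within distance $K'\ell_p$ of a mark $p$, we have $|\zeta|\le K''z_p\le x_p$, so $Z\ge0$ at such points of $[0,1]$. The remaining points of $[0,1]$ either lie in $E$ or satisfy $uw\ge|\zeta|$. Hence $Z+uw\ge0$ on $[0,1]$. If $K_2$ is large enough, then $Z+uw<0$ at the center of $W$. So the event in (9) occurs.

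The bound on $\Omega(\zeta)$ shows that $u\int m|\zeta|$ over the gaps is bounded. Each bump of $g$ contributes at most $C$ to $u\mathcal Lg$. For $H>\frac12$, the bump at 0 makes a nonpositive contribution, because it is maximal at $p_{\rm out}=0$. Therefore
$$e^{-u\mathcal LZ}\ge cF_u(\zeta).$$
By Lemma 3.4(iii), the conditional expectation in (9) is at least $ce^\Psi$. Integrate over the free coordinates and use (8). ∎

## 5. Proof for Kolmogorov–Smirnov distance

*Proof of Theorem 2.2(i).* Put $t_0:=t$, $u_j:=t_j^{1-H}$, $t_{j+1}:=t_j(1+\ell(u_j))$ and $u:=u_0$. Decompose according to the first window $(t_j,t_{j+1}]$ in which $A(s)-s$ exceeds $x$. By symmetry and self-similarity,
$$\gamma(x,t)=\sum_{j\ge0}\Pi(x/t_j^H,u_j). \tag{11}$$

Let $\nu:=(1/H-2)_+$. Then $u_{j+1}^2-u_j^2\asymp u_j^{-\nu}$. So at most $C(u^2+i)^{\nu/2}$ indices satisfy $i\le u_j^2-u^2<i+1$, and at least $cu^\nu$ indices do so for $i=0$. For every fixed real $\tau$, it follows that
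$$\sum_ju_j^\tau\,\Xi(u_j)\asymp\sum_{j:\,u_j^2\le u^2+1}u_j^\tau\,\Xi(u_j)\asymp u^{\tau+\nu}\,\Xi(u). \tag{12}$$

Proposition 4.1, (11) and (12) give $\gamma(x,t)\le Cu^\nu\Xi(u)/z(u)$ for all $x$. For $x=2Kt^Hz(u)$, the lower bound of Proposition 4.1 applies to every $j$ with $u_j^2\le u^2+1$, and it gives the reverse inequality. Thus
$$\mathbb D_1(t)\asymp u^{\nu+\min(1,2H)}\,\Xi(u).$$
Substituting $u=t^{1-H}$ proves the claim. ∎

## 6. Proof for integral distance

*Proof of Theorem 2.2(ii).* By Proposition 4.1, $\int_0^\infty\Pi(y,u)\,dy\asymp\Xi(u)$. Integrating (11) and applying (12), we obtain
$$\mathbb D_2(t)\asymp\sum_jt_j^H\,\Xi(u_j)\asymp t^Hu^\nu\,\Xi(u)\asymp t^Hz(u)\,\mathbb D_1(t).$$
The factor $t^Hz(u)$ equals $t^{2H-1}$ for $H>\frac12$, and $t^{H(2H-1)}$ for $H<\frac12$. ∎

## 7. Discussion and concluding remarks

*What remains open.* Theorem 2.2 stops short of full asymptotic equivalence: we have not proved that the ratio of its two sides converges. We also have no closed form for $\kappa$.

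*The Brownian case.* For $H\ne\frac12$, the optimal measure has a density on an interval. The path must stay close to the boundary there without crossing it, and this costs the second exponential term. At $H=\frac12$ the density disappears, and so does that term.

*Use in simulation.* The horizon proposed in [10, Section 7] is based on the approximation $\gamma(x,t)\approx\exp(-\vartheta t^{2-2H})$. Theorem 2.2 shows that for large $t$ this is an upper bound, uniformly in $x$. For $H\neq\frac12$, it is too large by a factor that grows faster than every power of $t$.

## Appendix: Proof of Proposition 3.3

Let $\mathbb M$ be the disjoint union of $n$ copies of $\mathbb R$, one for each arc. On $\mathbb M$, put
$$V(v):=X^\circ(r(v))/r'(v)^H,$$
and let $U$ now denote $n$ independent copies of the Matérn process. By (6), $F_u(X^\circ)$ is the product over the arcs of the functional defining $G(N)$, evaluated at $V$. So we have to compare $V$ and $U$ under the same functional. For $U$, the values of $\Psi$ and $\Delta(0)$ are $nG(N)$ and $n\delta(N)$.

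### A.1. Covariances

Let $(\varrho_i)$ be a smooth partition of unity on $\mathbb M$, formed by integer translates of a function supported in $[-1,1]$. We use the standard localization property $\|g\|_s^2\asymp\sum_i\|\varrho_ig\|_s^2$.

Call a kernel $D$ *smoothing with bound* $\phi(v,v')$ if
$$D=|v-v'|^{2H+2}D_1+D_0,$$
where $D_1$ is supported within distance 1 of the diagonal, and all derivatives of $D_0$ and $D_1$ are $O(\phi)$. The bounds $\phi$ used below change by bounded factors over unit distances.

A smooth truncation of $|v|^{2H+2}$ has Fourier transform $O((1+|\omega|)^{-2\sigma-2})$. Expanding the localized $D_0$ and $D_1$ in double Fourier series therefore gives
$$|\langle\varrho_i\varphi,D\varrho_j\varphi'\rangle|\le C\phi(i,j)\,\|\varrho_i\varphi\|_{-\sigma-1}\|\varrho_j\varphi'\|_{-\sigma-1}. \tag{13}$$
Multiplication by $\varrho_i$ is Hilbert–Schmidt from order $-\sigma$ to order $-\sigma-1$. Hence the operator $\hat D:=\mathcal K_U^{-1/2}D\mathcal K_U^{-1/2}$ on $L^2(\mathbb M)$ satisfies
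$$\|\hat D\|_{\rm tr}\le C\sum_{i,j}\phi(i,j). \tag{14}$$

Each half-line of $\mathbb M$ leads to a mark $p$. Near $p$, the weight is a power of $d=|r-p|$ times a smooth positive function. Consequently, for some $\alpha_p>0$,
$$d=Ce^{-\alpha_p|v|}\big(1+O(e^{-c|v|})\big),$$
and the error bound also holds for all derivatives. In particular, $\alpha_pL=-\log\ell_p+O(1)$. In setting (C), $\alpha_p=1$.

Define the Lamperti covariances
$$R_+(v):=\cosh Hv-\tfrac12|2\sinh(v/2)|^{2H},\qquad R_-(v):=\cosh Hv-\tfrac12(2\cosh(v/2))^{2H}.$$
On the one or two half-lines leading to $p$, define a kernel $D_p$ as follows:

- for $v,v'$ on the same half-line, it is $\alpha_p^{-2H}R_+(\alpha_p(v-v'))-\mathcal K_U(v-v')$;
- for $v,v'$ on different half-lines, it is $R_-(|v|-|v'|)$.

Let $\chi_p$ be $1-\chi$ on these half-lines, and zero elsewhere.

**Lemma A.1.** (i) *We have $\mathcal K_V-\mathcal K_U=\sum_p\chi_pD_p\chi_p+D_*$. The terms in the sum are smoothing with bound $e^{-c||v|-|v'||}$, and $D_*$ is smoothing with bound $e^{-c(|v|+|v'|)}$.*

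(ii) *As quadratic forms, $\mathcal K_V\ge c\,\mathcal K_U$.*

*Proof.* (i) Near the diagonal, each of $\mathcal K_V$, $\mathcal K_U$ and $\alpha^{-2H}R_+(\alpha(v-v'))$ is a smooth function minus $\frac12|v-v'|^{2H}g(v,v')$. Here $g$ is smooth, symmetric, and equal to 1 on the diagonal. For $V$, this holds because the same is true of
$$\frac{(r(v)-r(v'))^2}{(v-v')^2\,r'(v)r'(v')}.$$
The difference of two such functions $g$ is divisible by $(v-v')^2$. This gives the required form. Since $R_\pm$ and their derivatives decay exponentially, the claim about $D_p$ follows.

To bound $D_*$, let $r,s$ be at distances $d,d'$ from their nearest marks $p,p'$. The covariance of $X^\circ(r)$ and $X^\circ(s)$ is
$$\operatorname{Cov}(X(r)-X(p),\,X(s)-X(p'))$$
minus a regression term of finite rank. The two factors of the regression term are $O(d^{2H}+d)$ and $O(d'^{2H}+d')$. These bounds, and those below, are preserved by $d\,\partial_r$ and $d'\partial_s$, apart from the diagonal singularity already described.

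If $p\ne p'$ and $d,d'$ are small, the displayed covariance is $O(dd')$. If only $d$ is small, it is $O(d^{2H}+d)$. If $p=p'$, the term $|x|^{2H}$ in the variance of the increments contributes exactly
$$(dd')^HR_\pm(\log(d/d')).$$
For $X=Y$, that variance has further terms $x^2$ and $|x|^{2H+2}$, multiplied by smooth even functions. They contribute $O(dd')$.

After division by $(r'(v)r'(v'))^H\asymp(dd')^H$, everything except the $R_\pm$ term is $O(e^{-c(|v|+|v'|)})$. Replacing $d$ and $d'$ by their leading exponentials in the $R_\pm$ term causes an error
$$O\big(e^{-c||v|-|v'||-c\min(|v|,|v'|)}\big),$$
which is of the same type. The same bound holds for $\mathcal K_U$ between different half-lines. This proves (i).

(ii) By duality, it suffices to show the following. For smooth compactly supported $g$ on one copy of $\mathbb R$, the function $k$ defined by $k(r(v))=r'(v)^Hg(v)$, and zero elsewhere, satisfies $\|k\|\le C\|g\|_\sigma$.

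The function $k$ is supported in a unit interval. So in every setting its norm is at most a constant times the fBm norm, and we estimate the latter. Let $k_i$ correspond to $\varrho_ig$, and put $d_i:=r'(i)$. Rescaling by $d_i$ gives
$$\|k_i\|\le C\|\varrho_ig\|_\sigma,\qquad\|k_i\|_{L^1}\le Cd_i^{1+H}\|\varrho_ig\|_\sigma.$$
For $|i-j|\ge3$, the inner product of $k_i$ and $k_j$ is a constant times $\iint k_i(r)k_j(s)|r-s|^{-2-2H}dr\,ds$. Its absolute value is at most
$$C\Big(\frac{d_id_j}{\operatorname{dist}(\operatorname{supp}k_i,\operatorname{supp}k_j)^2}\Big)^{1+H}\|\varrho_ig\|_\sigma\|\varrho_jg\|_\sigma\le Ce^{-c|i-j|}\|\varrho_ig\|_\sigma\|\varrho_jg\|_\sigma.$$
Summing over $i,j$ proves (ii). ∎

Only the values of $V$ on $|v|\le L$ matter. Choose smooth cutoffs with $\phi_1^2+\phi_2^2=1$, where $\phi_1=1$ for $|v|\le L$, $\phi_1=0$ for $|v|\ge L+1$, and the transition profiles are fixed. Replace $V$ by
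$$\tilde V:=\phi_1V+\phi_2U,$$
with $U$ independent of $V$. Its covariance is $\tilde{\mathcal K}=\mathcal K_U+D$, where
$$D=\phi_1(\mathcal K_V-\mathcal K_U)\phi_1+\big(\phi_1(v)\phi_1(v')+\phi_2(v)\phi_2(v')-1\big)\mathcal K_U. \tag{15}$$
The last term is smoothing with bound $\exp(-c||v|-L|-c||v'|-L|)$. Thus $\hat D$ is of trace class.

Lemma A.1, (13) and Schur's test give $\tilde{\mathcal K}\le C\mathcal K_U$. Lemma A.1(ii) and the identity $\varphi=\phi_1^2\varphi+\phi_2^2\varphi$ give $\tilde{\mathcal K}\ge c\mathcal K_U$. All these constants are independent of $N$.

### A.2. The determinant

**Lemma A.2.** *We have*
$$\log\det(1+\hat D)=2n\sigma L-\sum_ps_p\log\ell_p+O(1),$$
*where the sum is over the ends of arcs. Here $s_p=\frac12\sigma^2-2H$ in settings (A) and (B), and $s_p=-2H$ in setting (C).*

*Proof.* On operators bounded below by $c>0$, the function $\log\det$ is Lipschitz in trace norm. By (14), we may discard $D_*$ and the last term of (15).

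The beta integral, continued analytically in $H$, gives the Fourier transforms
$$\hat R_+(\omega)=\frac{c_H}\pi|\Gamma(-H+i\omega)|^2\cosh\pi\omega,\qquad\hat R_-(\omega)=\frac{c_H}\pi|\Gamma(-H+i\omega)|^2\cos\pi H.$$
In the variables $|v|,|v'|$, the operator $T_p:=\mathcal K_U^{-1/2}D_p\mathcal K_U^{-1/2}$ is a scalar or $2\times2$ convolution. In settings (A) and (B), the symbol of $1+T_p$ is
$$\alpha_p^{-2\sigma}\hat R_+(\omega/\alpha_p)/\hat{\mathcal K}_U(\omega).$$
In setting (C), passing to sums and differences gives the two scalar symbols $(\hat R_+\pm\hat R_-)/\hat{\mathcal K}_U$. All these symbols are smooth and positive. By Stirling's formula they are $1+O(\omega^{-2})$, with derivative $O(|\omega|^{-3})$.

We next replace each $\mathcal K_U^{-1/2}\phi_1\chi_pD_p\chi_p\phi_1\mathcal K_U^{-1/2}$ by $1_IT_p1_I$, where $I=\{1\le|v|\le L\}$ on the relevant half-lines. Put $\mathcal J:=(1-\partial^2)^{1/2}$. The change has bounded trace norm provided that, for a fixed smooth step function $\phi$, the operators
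$$(\phi-1_{\mathbb R_+})\mathcal J^{-2}\qquad\text{and}\qquad[\mathcal J^\sigma,\phi]\,\mathcal J^{-\sigma-2}$$
are of trace class. The first is by [12, Theorem 4.5], which covers products $f(v)g(-i\partial)$ with $f,g\in\ell^1(L^2)$. The second is a pseudodifferential operator of order $-3$ whose symbol decays rapidly in $v$, so it is also of trace class.

The operators $1_IT_p1_I$ act on orthogonal subspaces. For each scalar block, with real convolution kernel $\tau$ and $c\le1+\hat\tau\le C$, the Szegő-type estimate of [6] gives
$$\Big|\log\det(1+1_IT1_I)-\frac{|I|}{2\pi}\int\log(1+\hat\tau)\Big|\le C\int|v|\,\tau(v)^2dv<\infty.$$

It remains to evaluate the integrals. Put $S:=c_H|\omega|^{-2\sigma}$. For $x>0$,
$$\frac1{2\pi}\int\log(1+x^2/\omega^2)\,d\omega=x. \tag{16}$$
So replacing $\hat{\mathcal K}_U$ by $S$ extracts $\sigma L+O(1)$ from each of the $2n$ half-lines. By the reflection formula,
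$$\hat R_+=c_H\Big|\frac{\Gamma(-H+i\omega)}{\Gamma(\frac12+i\omega)}\Big|^2,\qquad\hat R_+^2-\hat R_-^2=c_H^2\Big|\frac{\Gamma(-H+i\omega)}{\Gamma(1+H+i\omega)}\Big|^2.$$
For $x,y>0$ we have
$$\frac1{2\pi}\int\log\Big(|\omega|^{2(y-x)}\Big|\frac{\Gamma(x+i\omega)}{\Gamma(y+i\omega)}\Big|^2\Big)d\omega=\frac{(x-y)(x+y-1)}2.$$
Indeed, $\Gamma'(z)/\Gamma(z)-\log z+1/(2z)$ is analytic in the right half-plane and is $O(z^{-2})$, so it integrates to zero on vertical lines. With (16), the $x$-derivative of the left side is therefore $x-\frac12$.

Now use $\Gamma(-H+i\omega)=\Gamma(1-H+i\omega)/(-H+i\omega)$ and (16). We obtain
$$\frac1{2\pi}\int\log\frac{\hat R_+}S=\frac12\Big(\frac12-H\Big)^2-H=\frac{\sigma^2}2-2H,\qquad\frac1{2\pi}\int\log\frac{\hat R_+^2-\hat R_-^2}{S^2}=-2H.$$
The dilation of $\omega$ multiplies the first integral by $\alpha_p$. Since $\alpha_pL=-\log\ell_p+O(1)$, the lemma follows. ∎

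### A.3. The comparison

Since $\hat D$ is of trace class, the law of $\tilde V$ has density
$$\det(1+\hat D)^{-1/2}\exp\big(-\tfrac12\langle x,Qx\rangle\big)$$
with respect to the law of $U$ [1, Chapter 6], where
$$Q=\tilde{\mathcal K}^{-1}-\mathcal K_U^{-1}=-\mathcal K_U^{-1}\big(D-D\tilde{\mathcal K}^{-1}D\big)\mathcal K_U^{-1}.$$

Let $\varpi$ be a smoothed version of $(1+(|v|-L)_+)^{-1}$. By (13), (15) and Schur's test,
$$|\langle\varphi,D\varphi'\rangle|\le C\|\varpi\varphi\|_{-\sigma-1}\|\varpi\varphi'\|_{-\sigma-1}.$$
The operator $\mathcal K_U^{-1}$ has order $2\sigma$, and its kernel decays exponentially away from the diagonal. Using $\tilde{\mathcal K}\ge c\mathcal K_U$ and $\sigma-1\le H/2$, we get
$$|\langle x,Qx\rangle|\le C\|\varpi\mathcal K_U^{-1}x\|_{-\sigma-1}^2\le C\|\varpi x\|_{\sigma-1}^2\le C\|\varpi x\|_{H/2}^2. \tag{17}$$

Let $Z$ be either $U$ or $\tilde V$, and let $h$ satisfy $\Delta_Z(h)\le K$. We claim that
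$$\mathbb E_h\|\varpi Z\|_{H/2}^2\le C_K,\quad\text{uniformly in }N. \tag{18}$$

By Lemma 3.2(i), $|\mathbb E_h\xi|^2\le2K\,\mathbb E\xi^2$ for all $\xi$. So the mean $\bar z:=\mathbb E_hZ$ has bounded norm in $\mathscr R_Z$, and $\|\bar z\|_\sigma\le C_K$.

For $|v|\le L$, we have $\lambda_N(v)\asymp e^{(1+H)(L-|v|)}$. Apply Lemma 3.2(iv) there, on an interval of length $e^{-(L-|v|)}$, and apply Lemma 3.2(i) elsewhere. This gives
$$\operatorname{Var}_hZ(v)\le C_K\,\varepsilon(v),\qquad\varepsilon(v):=e^{-2H(L-|v|)_+}.$$
Together with Lemma 3.2(i), it follows that for $|v-v'|\le1$,
$$\operatorname{Var}_h(Z(v)-Z(v'))\le C_K\min\big(|v-v'|^{2H},\varepsilon(v)\big).$$
The norm $\|g\|_{H/2}^2$ is equivalent to
$$\int g^2+\iint_{|v-v'|\le1}\frac{(g(v)-g(v'))^2}{|v-v'|^{1+H}}\,dv\,dv'.$$
Therefore
$$\mathbb E_h\|\varpi(Z-\bar z)\|_{H/2}^2\le C_K\int\varpi^2\varepsilon^{1/2}\le C_K,$$
which proves (18).

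Apply Jensen's inequality under $\mathbb P_h$ to the density and to its reciprocal. By (17) and (18),
$$\psi_{\tilde V}(h)\ge\psi_U(h)-\tfrac12\log\det(1+\hat D)-C_K\qquad\text{if }\Delta_U(h)\le K,$$
$$\psi_U(h)\ge\psi_{\tilde V}(h)+\tfrac12\log\det(1+\hat D)-C_K\qquad\text{if }\Delta_{\tilde V}(h)\le K.$$
Taking nearly optimal $h$ in each line gives
$$\Psi=nG(N)-\tfrac12\log\det(1+\hat D)+O(1).$$
With Lemma A.2, this is the formula in Proposition 3.3. Taking $h=0$ then shows that $\Delta(0)$ is bounded if and only if $\delta(N)$ is. ∎
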